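\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathbf{RCA_0}}
\newcommand{\aca}{\mathbf{ACA_0}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\arity}{\operatorname{ar}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\kb}{\operatorname{KB}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\N}{\mathbb N}

\title{The Bachmann-Howard Principle for Ptykes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund has characterized $\Pi^1_1$-comprehension in terms of Bachmann-Howard fixed points of dilators. We extend his theorem to all levels of the analytical hierarchy. For this purpose we define Bachmann-Howard fixed points for operators $P$ on Girard's $n$-ptykes, together with a notation system $\vartheta(P)$ that is computable from $P$. Over $\rca$, the assertion that $\vartheta(P)$ is always an $n$-ptyx turns out to be equivalent to strong $\Sigma^1_{n+1}$-dependent choice. The case $n=0$ is Freund's theorem, for which we get a proof without ordinal analysis. The case $n=1$ is a well-ordering principle that is equivalent to $\Pi^1_2$-comprehension. All cases together axiomatize full second-order arithmetic with dependent choice.
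\end{abstract}

\maketitle

\section{Introduction}

Let us first recall the principle that this paper generalizes. A prae-dilator is an endofunctor $T$ on the category of linear orders and embeddings, such that each $\sigma\in T(X)$ depends only on a finite set $\supp(\sigma)\subseteq X$. It is a dilator, in the sense of Girard~\cite{girard-pi2}, if it sends well-orders to well-orders (precise definitions are given in Section~\ref{sect:ptykes}). As $T(X)$ may be longer than $X$ for every well-order $X$, one cannot ask for an embedding $T(X)\to X$. Freund~\cite{freund-equivalence} has introduced the following substitute, which is modelled on the $\vartheta$-function of \cite{rathjen-weiermann}:

\begin{definition}\label{def:freund}
A linear order $X$ is a Bachmann-Howard fixed point of a prae-dilator $T$ if there is a function $\vartheta:T(X)\to X$ with these two properties:
\begin{enumerate}[label=(\roman*)]
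\item If $\sigma<\tau$ and all elements of $\supp(\sigma)$ lie below $\vartheta(\tau)$, then $\vartheta(\sigma)<\vartheta(\tau)$.
\item All elements of $\supp(\sigma)$ lie below $\vartheta(\sigma)$.
\end{enumerate}
\end{definition}

In \cite{freund-computable} he computes a minimal fixed point $\vartheta(T)$ from $T$. The main result of that paper, which builds on an ordinal analysis carried out in \cite{freund-equivalence}, reads as follows:

\begin{theorem}[Freund]\label{thm:freund}
Over $\rca$, each of the following implies the other two:
\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-comprehension holds.
\item Each dilator has a Bachmann-Howard fixed point that is a well-order.
\item If $T$ is a dilator, then $\vartheta(T)$ is a well-order.
\end{enumerate}
\end{theorem}

This theorem has led to further characterizations of $\Pi^1_1$-comprehension, by a uniform Kruskal theorem~\cite{frw,uftring}, by functorial fast-growing hierarchies~\cite{apw} and by induction on dilators~\cite{afw}. The strongest extension that we know is due to Freund and Rathjen~\cite{freund-rathjen}, who capture $\Pi^1_1$-transfinite recursion by a well-ordered family of collapsing functions. All these principles are $\Pi^1_3$-statements. No true statement of this form implies $\Pi^1_2$-comprehension, because it will hold in the $\omega$-model of $\Delta^1_2$-sets. To go further one must raise the type, from dilators to Girard's ptykes~\cite{girard-book2,girard-ressayre}. A first step was taken in \cite{freund-pilot}, where fixed points of normal $2$-ptykes are shown to correspond to $\Pi^1_2$-induction along $\N$. We are not aware of an earlier counterpart of Theorem~\ref{thm:freund} for $\Pi^1_2$-comprehension.

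In the present paper we prove such a counterpart, and indeed one for every level of the analytical hierarchy. Let us describe the first new case. Consider a functor $P$ that assigns a linear order $P(E,X)$ to each prae-dilator $E$ and linear order $X$. We assume that each $\sigma\in P(E,X)$ depends only on a finite subset of $X$ and on a finite set $K(\sigma)$ of symbols of $E$ (elements of its trace, in Girard's terminology). If $P(E,\cdot)$ is a dilator whenever $E$ is one, we think of $P$ as an operator on dilators. Now for a prae-dilator $D$ and a linear order $X$, we define the \emph{shift} $D^X$ by
\begin{equation*}
D^X(Y):=D(X+Y).
\end{equation*}
A symbol $c$ of $D^X$ is an expression with constants from $X$ and with variables that range above $X$. Given $t\in D(X)$, either all instances of $c$ lie below $t$ or none of them does. In the first case we write $c\prec t$. We will call $D$ a Bachmann-Howard fixed point of $P$ if there is a natural family of functions
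\begin{equation*}
\vartheta_X:P(D^X,X)\to D(X)
\end{equation*}
that satisfies the two conditions from Definition~\ref{def:freund}, with $K(\sigma)$ in place of $\supp(\sigma)$ and with ``below'' read as $\prec$. The shift is the main new ingredient. It treats the elements of $X$ as variables of $\vartheta_X(\sigma)$ but as constants of the members of $K(\sigma)$. In our proof this will allow a witness to depend on the witnesses that were chosen before it.

The same definition makes sense for operators on $n$-ptykes, where $0$-ptykes are well-orders, $1$-ptykes are dilators, and $(n+1)$-ptykes send $n$-ptykes to well-orders. From such an operator $P$ we will compute a notation system $\vartheta(P)$. Our main result (Theorem~\ref{thm:main}) says that $\rca$ proves the following, for each $n\geq 0$:
\begin{align*}
&\text{strong $\Sigma^1_{n+1}$-dependent choice holds}\\
\Leftrightarrow\quad&\text{each operator on $n$-ptykes has an $n$-ptyx as Bachmann-Howard fixed point}\\
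\Leftrightarrow\quad&\text{if $P$ is an operator on $n$-ptykes, then $\vartheta(P)$ is an $n$-ptyx}.
\end{align*}
Here strong $\Sigma^1_k$-dependent choice consists of arithmetical comprehension and the statements
\begin{equation*}
\exists_Z\forall_i\forall_Y\bigl(\eta(i,(Z)^i,Y)\to\eta(i,(Z)^i,(Z)_i)\bigr)
\end{equation*}
for $\Sigma^1_k$-formulas $\eta$ with parameters, where we write $(Z)_i=\{x\,|\,\langle x,i\rangle\in Z\}$ and $(Z)^i=\{\langle x,j\rangle\in Z\,|\,j<i\}$. We rely on the following facts from Simpson's book:

\begin{theorem}[{\cite[Lemma~VII.6.6, Theorems~VII.6.9 and~VII.7.4]{simpson}}]\label{thm:simpson}
Let $k\geq 1$. Over $\aca$, strong $\Sigma^1_k$-dependent choice is equivalent to the statement that each set lies in a countable coded $\beta_k$-model, i.e.~an $\omega$-model for which $\Sigma^1_k$-formulas are absolute. It implies $\Pi^1_k$-comprehension, and for $k\in\{1,2\}$ the converse holds as well.
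\end{theorem}

So the case $n=0$ of our result is Theorem~\ref{thm:freund}, and the case $n=1$ characterizes $\Pi^1_2$-comprehension. The proof is combinatorial and does not use Theorem~\ref{thm:freund}. From a labelled tree without a leftmost branch (in a suitable sense) we obtain an operator, and we embed the Kleene-Brouwer order of the tree into any Bachmann-Howard fixed point of that operator. For $n=0$ this replaces the ordinal analysis from \cite{freund-equivalence}. The only result that we import from \cite{freund-computable} is the elementary derivation of arithmetical comprehension.

Several ideas below have precursors. Denotation systems, ptykes and their completeness (Lemma~\ref{lem:normal-form}) go back to Girard and to Girard and Ressayre~\cite{girard-pi2,girard-book2,girard-ressayre}. That leftmost branches of ordinary trees correspond to $\Pi^1_1$-comprehension was shown by Marcone~\cite{marcone}. The embeddings $\pi$ in Proposition~\ref{prop:embedding} are analogues of the $1$-collapses of Freund and Rathjen~\cite{freund-rathjen}. The comparison clauses for $\vartheta(P)$ and the proof of linearity follow \cite[Section~4]{freund-computable}. Finally, our convention that bound variables lie above all free ones is related to the polymorphic notations of Towsner~\cite{towsner}, which aim at the ordinal analysis of theories approaching $\Pi^1_2$-comprehension.

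\section{Ptykes and their Fixed Points in Second-Order Arithmetic}\label{sect:ptykes}

In this section we represent ptykes in $\rca$ and state the Bachmann-Howard principle of level $n$. The level is always a natural number of the meta theory. An order is well-founded if it has no infinite descending sequence. We write $\langle\cdot,\cdot\rangle$ for the Cantor pairing. Finite sets and sequences are identified with their codes. We assume that a code exceeds all members or entries, that the code of a sequence $s$ exceeds those of its proper initial segments, and hence that $\len(s)\leq s$.

Ptykes of one level serve as arguments on the next, so it helps to have one format for all of them. A \emph{structure} $X$ consists of a set $|X|\subseteq\N$ and a function $|X|^2\to\N$, whose values are called colours. An \emph{embedding} of structures is an injection that preserves colours. Each $u\subseteq|X|$ determines a substructure $X\res u$. The \emph{shape} of a finite structure is the isomorphic copy with the least code.

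\begin{definition}[$\rca$]
A \emph{kind} is a non-empty set $\cK$ of finite structures such that
\begin{enumerate}[label=(\roman*)]
\item $\cK$ is closed under substructures and isomorphic copies,
\item no member of $\cK$ has a non-trivial automorphism, and
\item in members of $\cK$, the colour of $(x,y)$ is bounded by a given function of the colours of $(x,x)$ and $(y,y)$.
\end{enumerate}
A \emph{$\cK$-structure} is a structure all of whose finite substructures lie in $\cK$.
\end{definition}

Due to (iii), only finitely many shapes in $\cK$ can be covered by copies of given shapes $a_1,\dots,a_k$, and we can compute the list of them. For kinds $\cK$ and $\mathcal L$, the pairs of a $\cK$-structure and an $\mathcal L$-structure are the structures of a kind $\cK\times\mathcal L$. Officially such a pair is a disjoint union, with colours that record the two sides. Embeddings and substructures of pairs are taken componentwise.

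\begin{definition}[$\rca$]
A \emph{denotation system} $D$ over a kind $\cK$ consists of a set $|D|\subseteq\N$ of \emph{symbols}, a shape $\arity(d)\in\cK$ for each symbol $d$ (its \emph{arity}), and a family of linear orders on the sets of expressions
\begin{equation*}
D(X)=\{d(u)\,|\,d\in|D|\text{ and }u\subseteq|X|\text{ and }X\res u\cong\arity(d)\}\qquad\text{for }X\in\cK.
\end{equation*}
For each embedding $f:X\to Y$ we require that $D(f)(d(u)):=d(f[u])$ defines an order embedding $D(f):D(X)\to D(Y)$. An \emph{embedding} $g:D\to E$ of denotation systems is an arity-preserving function $g:|D|\to|E|$ such that $g_X(d(u)):=g(d)(u)$ defines an order embedding $g_X:D(X)\to E(X)$ for each $X\in\cK$.
\end{definition}

Such a $g$ is injective, as one sees by taking an arity for $X$. We call $\supp(d(u)):=u$ the \emph{support} and the number $h(d(u)):=d$ the \emph{head} of $d(u)$. If $X$ is an infinite $\cK$-structure, then $D(X)$ is defined by the same formula, and $d(u)$ is compared with $d'(v)$ in $D(X\res(u\cup v))$. This makes $D$ a functor from $\cK$-structures to linear orders.

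Conversely, let $F$ be a functor from $\cK$ to linear orders. Suppose that each $\sigma\in F(X)$ comes with a set $\supp(\sigma)\subseteq|X|$, naturally in $X$, such that $\sigma$ lies in the range of $F(\iota)$ for the inclusion $\iota$ of $X\res\supp(\sigma)$. As symbols of arity $a$ we take the pairs $(a,\sigma)$ with $\sigma\in F(a)$ and $\supp(\sigma)=|a|$. Sending $(a,\sigma)(u)$ to $F(e)(\sigma)$, for the unique embedding $e:a\to X$ with range $u$, gives a natural bijection that preserves supports. We will thus identify $F$ with a denotation system.

\begin{lemma}[$\rca$]
For any kind $\cK$, the denotation systems over $\cK$ and their embeddings can be identified with the structures and embeddings of a kind $\cK^*$.
\end{lemma}
\begin{proof}
Given $D$, colour $(d,d')\in|D|^2$ by a table. It lists $\arity(d)$, $\arity(d')$ and all triples $(a,u,v)$ such that $a\in\cK$ is a shape with $|a|=u\cup v$ and we have $d(u)<d'(v)$ in $D(a)$. From the two arities one computes a finite list of possible tables, which gives the bound on colours. The tables determine $D$, and an injection preserves them precisely if it is an embedding of denotation systems.

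Conversely, a colouring by tables with matching arities defines relations on the sets $D(X)$, which are invariant under embeddings. The axioms of linear orders involve at most three expressions. Thus it suffices to test them for three symbols at a time, on the finitely many shapes that are covered by copies of the three arities. It follows that the set $\cK^*$ of finite denotation systems exists, and that the $\cK^*$-structures are exactly the denotation systems. Finally, let $g$ be an automorphism of a finite system $D$. For $a=\arity(d)$ the map $g_a$ is an automorphism of the finite linear order $D(a)$. Hence it fixes $d(|a|)$, so that we get $g(d)=d$.
\end{proof}

\begin{definition}[$\rca$]\label{def:ptyx}
Let $\cP_{-1}$ be the kind that contains only the empty structure, and put $\cP_n:=(\cP_{n-1})^*$. The empty $\cP_{-1}$-structure is called \emph{good}. A pair is good if both components are. A denotation system $D$ is good if all its arities are good and $D(X)$ is well-founded for every good $X$.

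An \emph{$n$-prae-ptyx} is a $\cP_n$-structure, and an \emph{$n$-ptyx} is a good one. A \emph{prae-operator of level $n\geq0$} is a denotation system over $\cP_n\times\cP_{n-1}$, and an \emph{operator of level $n$} is a good one.
\end{definition}

Being an $n$-ptyx is a $\Pi^1_{n+1}$-property. The $0$-prae-ptykes are the linear orders. Via the identification above, the $1$-prae-ptykes and also the prae-operators of level $0$ are the coded prae-dilators of \cite{freund-computable}, and the good ones are the coded dilators. Our condition on arities reflects that Girard's ptykes are functors on good arguments only. An operator $P$ of level $n$ sends each $n$-ptyx $E$ to an $n$-ptyx $P(E,\cdot)$.

The \emph{sum} $X+Y$ of $n$-prae-ptykes has the disjoint union of $|X|$ and $|Y|$ as its set of symbols, and $(X+Y)(Z)$ is the ordered sum $X(Z)+Y(Z)$. Sums $\sum_iX_i$ of finite or $\N$-indexed sequences are defined in the same way, with the symbols of $X_i$ tagged by $i$. On level $-1$ all sums are empty. Embeddings can be added as well. We treat the summands as substructures and suppress the associativity isomorphisms. In particular we view $D(X)$ as a suborder of $D(X+Y)$.

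\begin{lemma}[$\rca$]\label{lem:closure}
Any structure that embeds into a good one is good. Finite and $\N$-indexed sums of $n$-ptykes are $n$-ptykes. In the presence of arithmetical comprehension, an $n$-prae-ptyx is good if it is covered by finitely many good substructures.
\end{lemma}
\begin{proof}
The condition on arities is inherited in each case. An embedding transports descending sequences. Along a descending sequence in $\sum_iX_i(Z)$ the index $i$ decreases weakly, so that a tail lies in one summand. The last claim follows from the infinite pigeonhole principle.
\end{proof}

The next lemma, a version of an observation by Girard, shows that the embeddings between $n$-prae-ptykes are just the natural families of order embeddings.

\begin{lemma}[$\rca$]\label{lem:natural}
Let $D,E$ be $n$-prae-ptykes with $n\geq0$. If the functions $\mu_X:D(X)\to E(X)$ are injective and natural in $X\in\cP_{n-1}$, then there is an arity-preserving $g:|D|\to|E|$ with $\mu_X(d(u))=g(d)(u)$.
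\end{lemma}
\begin{proof}
For $a=\arity(d)$ we write $\mu_a(d(|a|))=d'(u)$. By naturality it suffices to show $u=|a|$, as we can then put $g(d):=d'$. This is trivial for $n=0$. For $n>0$, consider the $(n-1)$-prae-ptyx $a'$ with symbols $(x,i)$ for $x\in|a|$ and $i<2$, in which $a'(Z)$ is $a(Z)\times\{0,1\}$ with the lexicographic order. Any $j:|a|\to\{0,1\}$ gives an embedding $x\mapsto(x,j(x))$ of $a$ into $a'$. Let $f$ and $f'$ be the embeddings for which $j$ vanishes everywhere and precisely on $u$, respectively. Then $E(f)$ and $E(f')$ agree on $d'(u)$. As $\mu$ is natural and injective, we get $d(f[|a|])=d(f'[|a|])$ and thus $u=|a|$.
\end{proof}

\begin{definition}[$\rca$]\label{def:shift}
Consider an $n$-prae-ptyx $D$ and an $(n-1)$-prae-ptyx $X$. The \emph{shift} $D^X$ is the $n$-prae-ptyx with $D^X(Y)=D(X+Y)$. Explicitly, its symbols are the triples $c=(d,u,b)$ of a symbol $d\in|D|$, a finite $u\subseteq|X|$ and a shape $b\in\cP_{n-1}$ with $X\res u+b\cong\arity(d)$. We put $\arity(c):=b$ and identify $c(v)\in D^X(Y)$ with $d(u\cup v)\in D(X+Y)$. The \emph{generic instance} of $c$ is
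\begin{equation*}
\widehat c:=c(|b|)\in D(X+b).
\end{equation*}
For $t\in D(X)$ we write $c\prec t$ if $\widehat c<t$ holds in $D(X+b)$. For a set $w$ of symbols, $w\prec t$ means that $c\prec t$ holds for all $c\in w$.
\end{definition}

Any instance $c(v)\in D(X+Y)$ is the image of $\widehat c$ under an embedding that comes from $b\to Y$ and fixes $X$. For $t\in D(X)$ we thus have
\begin{equation}\label{eq:instance}
c\prec t\quad\Leftrightarrow\quad c(v)<t\text{ in }D(X+Y).
\end{equation}
An embedding $f:X\to X'$ induces an embedding $D^f:D^X\to D^{X'}$, which sends $c=(d,u,b)$ to $(d,f[u],b)$. We have
\begin{equation}\label{eq:shift-natural}
\widehat{D^f(c)}=D(f+\operatorname{id}_b)(\widehat c\,)\qquad\text{and hence}\qquad c\prec t\Leftrightarrow D^f(c)\prec D(f)(t).
\end{equation}
An embedding $g:D\to E$ induces an embedding $g^X:D^X\to E^X$, which sends $c=(d,u,b)$ to $(g(d),u,b)$. The generic instance of $g^X(c)$ is $g_{X+b}(\widehat c\,)$. If $D$ and $X$ are finite, then so is $D^X$. If they are good, then so is $D^X$, by Lemma~\ref{lem:closure}.

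\begin{definition}[$\rca$]
Consider a prae-operator $P$ of level $n$ and an $n$-prae-ptyx $D$. We define an $n$-prae-ptyx $P[D]$ by
\begin{equation*}
P[D](X):=P(D^X,X)\qquad\text{and}\qquad P[D](f):=P(D^f,f).
\end{equation*}
An element of $P[D](X)$ has the form $\sigma=p(w,u)$ with $p\in|P|$ and finite sets $w\subseteq|D^X|$ and $u\subseteq|X|$. Its set of \emph{coefficients} and its support are
\begin{equation*}
K(\sigma):=w\qquad\text{and}\qquad\supp(\sigma):=u\cup\bigcup\{u'\,|\,(d,u',b)\in w\}.
\end{equation*}
\end{definition}

These supports are natural, and $\sigma$ is already an element of $P[D](X\res\supp(\sigma))$. So $P[D]$ is indeed a denotation system. Its symbols are the pairs $(a,\sigma)$ of a shape $a$ and an element $\sigma\in P(D^a,a)$ with support $|a|$. An embedding $g:D\to E$ yields an embedding $P[g]:P[D]\to P[E]$ with components $P(g^X,\operatorname{id}_X)$. We have
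\begin{equation}\label{eq:coefficients}
K(P[D](f)(\sigma))=D^f[K(\sigma)]\qquad\text{and}\qquad K(P[g]_X(\sigma))=g^X[K(\sigma)].
\end{equation}
If $D$ is a substructure of $E$, then $P[D]$ is a substructure of $P[E]$, and $P[D](X)$ consists of those $\sigma\in P[E](X)$ with $h(\widehat c\,)\in|D|$ for all $c\in K(\sigma)$.

\begin{definition}[$\rca$]\label{def:collapse}
Let $P$ be a prae-operator of level $n$. An $n$-prae-ptyx $D$ is a \emph{Bachmann-Howard fixed point} of $P$ if there is a family of functions
\begin{equation*}
\vartheta_X:P(D^X,X)\to D(X)\qquad\text{for }X\in\cP_{n-1},
\end{equation*}
called a \emph{collapse}, which is natural in $X$ and satisfies the following:
\begin{enumerate}[label=(\roman*)]
\item From $\sigma<\tau$ and $K(\sigma)\prec\vartheta_X(\tau)$ it follows that $\vartheta_X(\sigma)<\vartheta_X(\tau)$.
\item We always have $K(\sigma)\prec\vartheta_X(\sigma)$.
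\end{enumerate}
The \emph{abstract Bachmann-Howard principle of level $n$} says that each operator of level $n$ has a Bachmann-Howard fixed point that is an $n$-ptyx.
\end{definition}

For $n=0$ the structure $X$ is empty, and we recover Definition~\ref{def:freund}. On any level the functions $\vartheta_X$ are injective: if $\sigma<\tau$ had the same value, then (ii) would supply the premise of (i). By Lemma~\ref{lem:natural}, a collapse is thus given by an arity-preserving function $\vartheta:|P[D]|\to|D|$.

\section{From the Bachmann-Howard Principle to Dependent Choice}\label{sect:reversal}

In this section we derive strong $\Sigma^1_{n+1}$-dependent choice from the principle of level~$n$. The first step allows us to work in $\aca$ afterwards.

\begin{lemma}[$\rca$]\label{lem:aca}
The abstract Bachmann-Howard principle of level $n$ implies arithmetical comprehension.
\end{lemma}
\begin{proof}
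By \cite[Proposition~3.3]{freund-computable}, the principle of level $0$ implies that $X\mapsto\omega^X$ preserves well-orders. This yields arithmetical comprehension, as shown by Girard~\cite{girard87} and Hirst~\cite{hirst}. So it is enough to derive level $0$ from level $n$.

Given a dilator $T$, put $P(E,X):=T(E(\emptyset))$. This is a prae-operator of level $n$ with the same symbols as $T$. A symbol of arity $m$ in $T$ receives the arity $(C_m,\emptyset)$, where $C_m$ is the $n$-ptyx with $m$ symbols of empty arity. As the empty $(n-1)$-prae-ptyx is good, $P$ is an operator. Let $D$ be an $n$-ptyx with a collapse $\vartheta$ for $P$. Then $D(\emptyset)$ is a well-order. On symbols of empty arity, $\prec$ is the order of $D(\emptyset)$. Hence $\vartheta_\emptyset:T(D(\emptyset))\to D(\emptyset)$ is as in Definition~\ref{def:freund}.
\end{proof}

From now on, fixed points will only be used through the following criterion.

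\begin{proposition}[$\aca$]\label{prop:embedding}
Consider a prae-operator $P$ of level $n$, an $n$-prae-ptyx $L$ and an embedding $\pi:L\to P[L]$. Assume that we have
\begin{equation*}
h(\widehat c\,)<h(l)\quad\text{and}\quad c\prec l\qquad\text{for all $X\in\cP_{n-1}$, $l\in L(X)$ and $c\in K(\pi_X(l))$}.
\end{equation*}
Then $L$ embeds into every Bachmann-Howard fixed point of $P$.
\end{proposition}
\begin{proof}
Let $D$ be a fixed point with collapse $\vartheta$. Write $L_k$ for the substructure of $L$ on the symbols below $k$. By the assumption on heads, $\pi$ maps $L_{k+1}$ into $P[L_k]$. We construct embeddings $g_k:L_k\to D$, each extending the previous one, so that their union is as desired. The map $g_0$ is empty. Given the embedding $g_k$, we set
\begin{equation*}
g_{k+1}:=\vartheta\circ P[g_k]\circ(\pi\res L_{k+1}).
\end{equation*}
This is an arity-preserving function on symbols. It extends $g_k$, since for $k>0$ the maps $P[g_k]$ and $P[g_{k-1}]$ agree on $P[L_{k-1}]$. Let us write $g$ for $g_{k+1}$. It remains to prove
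\begin{equation*}
l<l'\text{ in }L_{k+1}(X)\quad\Rightarrow\quad g_X(l)<g_X(l').
\end{equation*}
We use induction on $h(l)$, for all finite $X$ and all $l'$ at once. Put $\sigma:=P[g_k]_X(\pi_X(l))$ and $\tau:=P[g_k]_X(\pi_X(l'))$, so that we have $\sigma<\tau$. By (\ref{eq:coefficients}), any coefficient of $\sigma$ has the form $g_k^X(c)$ with $c\in K(\pi_X(l))$. For $b=\arity(c)$ we have $\widehat c<l<l'$ in $L_{k+1}(X+b)$. In view of $h(\widehat c\,)<h(l)$, the induction hypothesis gives $g_{X+b}(\widehat c\,)<g_{X+b}(l')$. This says $g_k^X(c)\prec g_X(l')=\vartheta_X(\tau)$. We have shown $K(\sigma)\prec\vartheta_X(\tau)$. Condition~(i) of Definition~\ref{def:collapse} now yields $g_X(l)=\vartheta_X(\sigma)<\vartheta_X(\tau)=g_X(l')$.
\end{proof}

The systems $L$ and $P$ will arise from labelled trees. In the following, $\cK$ is one of the kinds $\cP_m$ or $\cP_n\times\cP_{n-1}$.

\begin{definition}[$\aca$]
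A \emph{$\cK$-tree} is a possibly empty tree $S\subseteq\N^{<\omega}$ with a family of finite good labels $A_s\in\cK$ for $s\in S$, such that $A_s$ is a substructure of $A_t$ whenever $t$ extends $s$. For an infinite branch $\alpha$ we put $A_\alpha:=\bigcup_kA_{\alpha\res k}$. The branch is \emph{good} if $A_\alpha$ is good.
\end{definition}

To linearize the search for a good branch, we need to order the embeddings of a finite structure $A\in\cK$ into a $\cK$-structure $X$. For $\cK=\cP_{-1}$ there is only one embedding. For $\cK=\cP_m$ with $m\geq0$ and embeddings $e\neq e'$, take the least number $x\in|A|$ with $e(x)\neq e'(x)$, put $a=\arity(x)$ and declare
\begin{equation*}
e\vartriangleleft e'\quad:\Leftrightarrow\quad e(x)(|a|)<e'(x)(|a|)\text{ in }X(a).
\end{equation*}
Embeddings of pairs are compared by their \emph{second} components, and by the first ones if the second ones coincide. In each case $\vartriangleleft$ is a linear order, which is preserved under composition with embeddings $X\to Y$. If $A$ and $X$ are good, then $\vartriangleleft$ embeds into a finite lexicographic product of well-orders, so that it is well-founded.

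\begin{definition}[$\aca$]
Given a $\cK$-tree $S$, we define a denotation system $\kb(S)$ over $\cK$. Its symbols are the nodes $s\in S$, and $\arity(s)$ is the shape of $A_s$. As $A_s$ has no non-trivial automorphism, the elements of $\kb(S)(X)$ correspond to the pairs $[s,e]$ of a node $s$ and an embedding $e:A_s\to X$. The \emph{record} of $[s,e]$ is the sequence
\begin{equation*}
(e_0,s(0),e_1,\dots,s(k-1),e_k)\qquad\text{with $k=\len(s)$ and $e_j=e\res A_{s\res j}$}.
\end{equation*}
We declare $[s,e]<[s',e']$ if the first record properly extends the second one or has the smaller entry at the first place where they differ.
\end{definition}

At the first difference we meet either two numbers or two embeddings with the same domain, and in the second case we use $\vartriangleleft$. So this is a Kleene-Brouwer order. It is linear, and it is preserved by the maps $[s,e]\mapsto[s,f\circ e]$.

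\begin{lemma}[$\aca$]\label{lem:kb}
The system $\kb(S)$ is good if and only if the $\cK$-tree $S$ has no good branch. Its finite substructures are always good.
\end{lemma}
\begin{proof}
The arities are good because the labels are. If $\alpha$ is a good branch, then the nodes $\alpha\res k$ and the inclusions $A_{\alpha\res k}\to A_\alpha$ form a descending sequence in $\kb(S)(A_\alpha)$.

Conversely, consider a descending sequence in $\kb(S)(X)$ for a good $X$. By arithmetical induction on $j$ we show that, from some point on, the records have at least $j$ entries and agree on the first $j$ of them. Assume that this holds for $j$. At most one of the records in question has exactly $j$ entries. For the others, the next entry is weakly decreasing in a fixed well-order, so that it stabilizes. The limit entries describe a branch $\alpha$ and an embedding $A_\alpha\to X$. By Lemma~\ref{lem:closure} this branch is good.

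For the last claim, note that a finite substructure is contained in $\kb(S_0)$ for a finite subtree $S_0$, which has no infinite branch.
\end{proof}

We need the completeness of ptykes in the following form. For functions, or for finite sequences of equal length, we put $(\zeta\otimes\gamma)(k):=\langle\zeta(k),\gamma(k)\rangle$.

\begin{lemma}[$\aca$]\label{lem:normal-form}
Let $\varphi(\zeta)$ be a $\Sigma^1_{n+1}$-formula. For any values of its further parameters there is a $\cP_{n-1}$-tree $T$ such that, for all $\zeta:\N\to\N$, we have
\begin{equation*}
\varphi(\zeta)\quad\Leftrightarrow\quad\text{there is a $\gamma$ such that $\zeta\otimes\gamma$ is a good branch of $T$}.
\end{equation*}
\end{lemma}
\begin{proof}
We use induction on $n$ in the meta theory. For $n=0$ all branches are good, and the claim is Kleene's normal form theorem (see \cite[Lemma~V.1.4]{simpson}). For the step, write a given $\Sigma^1_{n+2}$-formula as $\exists_\gamma\neg\psi(\zeta\otimes\gamma)$ with $\psi\in\Sigma^1_{n+1}$. Let $T$ be a $\cP_{n-1}$-tree for $\psi$. For $\xi:\N\to\N$ and $r\in\N^{<\omega}$ we consider
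\begin{equation*}
T_\xi:=\{t\,|\,(\xi\res\len(t))\otimes t\in T\},\qquad T_r:=\{t\,|\,t<\len(r)\text{ and }(r\res\len(t))\otimes t\in T\}.
\end{equation*}
These are $\cP_{n-1}$-trees with the labels inherited from $T$. By Lemma~\ref{lem:kb}, the structures $A_r:=\kb(T_r)$ are finite $n$-ptykes, and $\kb(T_\xi)$ is good precisely if $\psi(\xi)$ fails. The $A_r$ grow with $r$, and we have $\bigcup_kA_{\xi\res k}=\kb(T_\xi)$. With these labels $\N^{<\omega}$ is thus a $\cP_n$-tree, whose good branches are the functions $\xi$ with $\neg\psi(\xi)$.
\end{proof}

\begin{definition}[$\aca$]\label{def:leftmost}
A good branch $\alpha$ of a $\cP_{n-1}$-tree is \emph{leftmost} if there are no branch $\alpha'$, number $k$, $(n-1)$-ptyx $Y$ and embedding $e:A_{\alpha'}\to A_\alpha+Y$ such that
\begin{equation*}
\alpha'\res k=\alpha\res k,\qquad\alpha'(k)<\alpha(k),\qquad e\res A_{\alpha\res k}\text{ is the inclusion into $A_\alpha$}.
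\end{equation*}
\end{definition}

For $n=0$ this is the usual notion. The next result is the core of the section.

\begin{theorem}[$\aca$]\label{thm:leftmost}
Assume the abstract Bachmann-Howard principle of level~$n$. If a $\cP_{n-1}$-tree has a good branch, then it has a leftmost good branch.
\end{theorem}
\begin{proof}
Let $S$ be a $\cP_{n-1}$-tree with labels $A_s$ and without a leftmost good branch. We show that $L:=\kb(S)$ is an $n$-ptyx. By Lemma~\ref{lem:kb} it will follow that $S$ has no good branch at all.

First we add a second label, which approximates the part of $L$ to the left of a branch. For $s\in S$, let $B_s$ be the substructure of the shift $L^{A_s}$ on the symbols
\begin{equation*}
c=(t,u,b)\qquad\text{with}\qquad t<\len(s)\quad\text{and}\quad c\prec[s,\operatorname{id}_{A_s}].
\end{equation*}
It is contained in the shift of a finite substructure of $L$ by $A_s$. So it is finite, and it is good by Lemma~\ref{lem:kb}. For $c\in|B_s|$ as displayed we have $\len(t)<\len(s)$. Hence the inequality $\widehat c<[s,\operatorname{id}_{A_s}]$ is due to a first difference between the records. If $s'\in S$ extends $s$, the same difference shows $c\prec[s',\operatorname{id}_{A_{s'}}]$. Thus $B_s$ is a substructure of~$B_{s'}$. We conclude that the labels $(B_s,A_s)$ turn $S$ into a $(\cP_n\times\cP_{n-1})$-tree~$S^+$. Consider the prae-operator
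\begin{equation*}
P:=\kb(S^+).
\end{equation*}

Next we show that $P$ is an operator. By Lemma~\ref{lem:kb} it suffices to prove that $B_\alpha$ is not good when $\alpha$ is a good branch of $S$. Since $\alpha$ is not leftmost, we find $\alpha',k,Y$ and $e$ as in Definition~\ref{def:leftmost}. The elements
\begin{equation*}
l_j:=[\alpha'\res j,\,e\res A_{\alpha'\res j}]\qquad\text{for $j>k$}
\end{equation*}
form a descending sequence in $L(A_\alpha+Y)=L^{A_\alpha}(Y)$. Write $l_j=c_j(v_j)$ with a symbol $c_j=(\alpha'\res j,u_j,b_j)$ of $L^{A_\alpha}$. Given $j$, choose $m$ above the code of $\alpha'\res j$ and so large that $u_j\subseteq|A_{\alpha\res m}|$. In $L(A_{\alpha\res m}+Y)$, the records of $l_j$ and $[\alpha\res m,\operatorname{id}]$ agree up to and including the embedding of $A_{\alpha\res k}$. Their next entries are $\alpha'(k)<\alpha(k)$. By (\ref{eq:instance}) we get $c_j\prec[\alpha\res m,\operatorname{id}]$, so that $c_j$ is a symbol of $B_{\alpha\res m}$. Hence the sequence $(l_j)_{j>k}$ descends in $B_\alpha(Y)$. As $Y$ is good, $B_\alpha$ is not.

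Finally we verify the assumptions of Proposition~\ref{prop:embedding}. An embedding $e:A_s\to X$ induces an embedding $L^e:L^{A_s}\to L^X$. So we can define
\begin{equation*}
\pi_X:L(X)\to P(L^X,X),\qquad\pi_X([s,e]):=[s,(L^e\res B_s,e)].
\end{equation*}
This is natural in $X$, because we have $L^{f\circ e}=L^f\circ L^e$. To obtain the record of $\pi_X([s,e])$ from that of $[s,e]$, one replaces each entry $e_j$ by $(L^{e_j}\res B_{s\res j},e_j)$. The new entry depends only on $s\res j$ and $e_j$. Thus $\pi_X$ preserves proper extension of records, as well as the place of a first difference. It also preserves the direction of that difference, since pairs are compared by their second components first. Hence $\pi_X$ is an order embedding, and $\pi:L\to P[L]$ is an embedding by Lemma~\ref{lem:natural}. The coefficients of $\pi_X([s,e])$ are the symbols $L^e(c)$ with $c=(t,u,b)\in|B_s|$. The generic instance of such a coefficient has head $t<\len(s)\leq s=h([s,e])$. Moreover, $c\prec[s,\operatorname{id}_{A_s}]$ and (\ref{eq:shift-natural}) yield $L^e(c)\prec[s,e]$.

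By the Bachmann-Howard principle, $P$ has a fixed point $D$ that is an $n$-ptyx. Proposition~\ref{prop:embedding} embeds $L$ into $D$, so that $L$ is an $n$-ptyx as well.
\end{proof}

\begin{corollary}[$\rca$]\label{cor:dc}
The abstract Bachmann-Howard principle of level $n$ implies strong $\Sigma^1_{n+1}$-dependent choice.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:aca} we may argue in $\aca$. Let $\eta(i,U,Y)$ be a $\Sigma^1_{n+1}$-formula. We code its arguments by the function $\zeta_{i,U,Y}(k):=\langle i,\langle\chi_U(k),\chi_Y(k)\rangle\rangle$. Lemma~\ref{lem:normal-form} gives a $\cP_{n-1}$-tree $T$, say with labels $C_t$, such that $\eta(i,U,Y)$ holds precisely if $T$ has a good branch of the form $\zeta_{i,U,Y}\otimes\gamma$.

We read any $\alpha:\N\to\N$ as a sequence of columns, where column $i$ consists of the values at the places $\langle i,k\rangle$. Call $i$ \emph{active} if $\alpha(\langle i,0\rangle)=0$. Write $\alpha(\langle i,k+1\rangle)$ as $\langle y_i(k),\gamma_i(k)\rangle$ and put
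\begin{equation*}
Z:=\{\langle k,i\rangle\,|\,y_i(k)=0\},\qquad\alpha^i:=\zeta_{i,(Z)^i,(Z)_i}\otimes\gamma_i.
\end{equation*}
The number $\alpha^i(k)$ depends only on values of $\alpha$ that lie in columns $j\leq i$ and at places up to $\langle i,k+1\rangle$. For a finite sequence $s$, call $i$ active if $s(\langle i,0\rangle)$ is defined and zero. Let $s^i$ list the numbers $\alpha^i(k)$ with $\langle i,k+1\rangle<\len(s)$, for any $\alpha$ that extends~$s$. We get a $\cP_{n-1}$-tree by setting
\begin{equation*}
S:=\{s\,|\,s^i\in T\text{ for all active }i\},\qquad A_s:=\sum_{i\text{ active}}C_{s^i}.
\end{equation*}
For a branch $\alpha$ we have $A_\alpha=\sum_{i\text{ active}}C_{\alpha^i}$. By Lemma~\ref{lem:closure}, a function $\alpha$ is thus a good branch of $S$ precisely if $\alpha^i$ is a good branch of $T$ for each active $i$. In particular the constant function with value $1$ is a good branch. Theorem~\ref{thm:leftmost} yields a leftmost good branch $\alpha$. We show that the associated set $Z$ is as required.

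If $i$ is active, then $\eta(i,(Z)^i,(Z)_i)$ holds. So it suffices to refute that $i$ is inactive while $\eta(i,(Z)^i,Y)$ holds for some $Y$. In this situation $T$ has a good branch $\xi=\zeta_{i,(Z)^i,Y}\otimes\gamma$. Let $\alpha'$ have the same columns $j<i$ as $\alpha$, an active column $i$ that codes $Y$ and $\gamma$, and no active columns after that. Then $\alpha'$ is a branch of $S$ with
\begin{equation*}
A_{\alpha'}=\Bigl(\sum_{j<i\text{ active}}C_{\alpha^j}\Bigr)+C_\xi.
\end{equation*}
All places below $k:=\langle i,0\rangle$ belong to columns $j<i$. So we have $\alpha'\res k=\alpha\res k$, and $A_{\alpha\res k}$ lies in the first summand. We also have $\alpha'(k)=0<\alpha(k)$. As $C_\xi$ is good, the obvious embedding $A_{\alpha'}\to A_\alpha+C_\xi$ shows that $\alpha$ is not leftmost, against its choice.
\end{proof}

\section{Computing a Fixed Point of Higher Level}\label{sect:computing}

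We now compute an $n$-prae-ptyx $\vartheta(P)$ from a prae-operator $P$ of level $n$. We then use dependent choice to show that it is good when $P$ is, which will close the circle of implications.

The idea is to use $\sigma$ itself as a name for $\vartheta_X(\sigma)$, and to order the names as Definition~\ref{def:collapse} demands. One point needs care for $n>0$. When $t\in D(X)$ is viewed as an element of $D(X+b)$, its coefficients become symbols of $D^{X+b}$, so that their variables move above~$b$. To secure condition~(ii) of Definition~\ref{def:collapse} we must know that this move does not make them smaller.

\begin{definition}[$\rca$]
A symbol $c$ of a shift $D^X$, with arity $b$, is \emph{increasing} if we have $c(v_0)\leq c(v_1)$ in $D(X+b+b)$, where $v_0$ and $v_1$ are the underlying sets of the first and second copy of $b$.
\end{definition}

This property is invariant under the maps $D^f$ and under extensions of $D$. It holds trivially when $b$ is empty.

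\begin{definition}[$\rca$]\label{def:theta}
Given a prae-operator $P$ of level $n$, we define finite $n$-prae-ptykes $D_0\subseteq D_1\subseteq\dots$ and put $\vartheta(P):=\bigcup_kD_k$. The structure $D_0$ is empty. The symbols of $D_{k+1}$ are those of $D_k$, with one possible addition:
\begin{enumerate}[label=(\roman*)]
\item If $k$ is the code of a symbol $(a,\sigma)$ of $P[D_k]$ and all $c\in K(\sigma)$ are increasing, then $k$ is a symbol of $D_{k+1}$, with arity $a$.
\end{enumerate}
Thus each symbol of $D_{k+1}$ is a symbol of $P[D_k]$, and $D_{k+1}(X)$ is a subset of $P[D_k](X)$. In particular each $t\in D_{k+1}(X)$ has a set $K(t)\subseteq|D_k^X|$ of coefficients. We write $<_P$ for the order of $P[D_k](X)$. The order $<_X$ of $D_{k+1}(X)$ is defined for all finite $X$ at once, by recursion on $h(s)+h(t)$. We declare $s<_Xt$ in the following two cases:
\begin{enumerate}[label=(\roman*')]
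\item We have $s<_Pt$, and $\widehat c<_{X+\arity(c)}t$ holds for all $c\in K(s)$.
\item We have $s\leq_{X+\arity(c)}\widehat c$ for some $c\in K(t)$.
\end{enumerate}
\end{definition}

Here $\leq$ stands for ``$<$ or $=$''. By (\ref{eq:coefficients}) and clause~(i), each $c\in K(t)$ is increasing and satisfies $h(\widehat c\,)<h(t)$. So the recursion is finitely branching and of bounded depth, and it can be carried out by primitive recursion relative to $P$. The construction of $D_{k+1}$ presupposes that $D_k$ is a prae-ptyx. This is verified alongside the construction, in the next proof. All inductions in that proof concern $\Pi^0_1$-statements. For $n=0$ we obtain the order $\vartheta(T)$ of \cite[Definition~4.1]{freund-computable}, up to notation.

\begin{proposition}[$\rca$]\label{prop:linear}
For each prae-operator $P$ of level $n$, the structure $\vartheta(P)$ is an $n$-prae-ptyx. For any $(n-1)$-prae-ptyx $X$ and $s,t\in\vartheta(P)(X)$ we have
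\begin{enumerate}[label=(\alph*)]
\item $s<t$ whenever $s<_Pt$ and $K(s)\prec t$, and
\item $K(t)\prec t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that $D_k$ is a prae-ptyx whose orders obey (i') and (ii'). Induction on $h(s)+h(t)$ shows that the relations $<_X$ on $D_{k+1}(X)$ extend these orders. For an embedding $f:X\to Y$ of finite structures, the same induction gives
\begin{equation*}
s<_Xt\quad\Leftrightarrow\quad D_{k+1}(f)(s)<_YD_{k+1}(f)(t).
\end{equation*}
Indeed $<_P$ is invariant under embeddings. By (\ref{eq:coefficients}) and (\ref{eq:shift-natural}), the recursive calls on the right are the images of those on the left under the maps that are induced by $f+\operatorname{id}_{\arity(c)}$. We may thus move inequalities between $X$ and $X+b$, and we drop the subscripts.

Next we show $\widehat c<t$ for $c\in K(t)$. Put $b=\arity(c)$ and view $t$ as an element of $D_{k+1}(X+b)$. As such it has a coefficient with generic instance $c(v_1)\in D_k(X+b+b)$. The image of $\widehat c\in D_k(X+b)$ in this order is $c(v_0)$. Since $c$ is increasing, clause~(ii') over $X+b$ yields $\widehat c<t$.

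For transitivity we assume $r<s<t$ and use induction on $h(r)+h(s)+h(t)$, for all finite $X$ at once. If $s<t$ holds by (ii'), we have $r<s\leq\widehat c$ for some $c\in K(t)$. Then we get $r<\widehat c$, and (ii') gives $r<t$. Now let $s<t$ hold by (i'). If $r<s$ holds by (ii'), we have $r\leq\widehat c<t$ for some $c\in K(s)$, and $r<t$ follows inductively. If $r<s$ holds by (i'), we have $r<_Pt$. For each $c\in K(r)$ we also have $\widehat c<s<t$ and hence $\widehat c<t$. So (i') gives $r<t$.

Irreflexivity is shown by induction on $h(t)$. An inequality $t<t$ could only hold by (ii'). We would then have $\widehat c<t\leq\widehat c$ for some $c\in K(t)$. Transitivity would give $\widehat c<\widehat c$, against the induction hypothesis.

To see that distinct $s$ and $t$ are comparable, we use induction on $h(s)+h(t)$. By symmetry we may assume $s<_Pt$. If $\widehat c<t$ holds for all $c\in K(s)$, we get $s<t$ by~(i'). Otherwise the induction hypothesis gives $t\leq\widehat c$ for some $c\in K(s)$, and we get $t<s$ by (ii').

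Hence $D_{k+1}$ is a prae-ptyx with substructure $D_k$. The union exists by recursive comprehension, as $k$ is one of its symbols precisely if $k\in|D_{k+1}|$. For finite $X$ we have already seen (a) and (b). The general case follows by restriction to $\supp(s)\cup\supp(t)$.
\end{proof}

To describe when $\vartheta(P)$ is a fixed point, we recall Girard's notion of monotonicity. For embeddings $f,f':X\to Y$ of denotation systems, write $f\leq f'$ if $f_Z(t)\leq f'_Z(t)$ holds for all finite $Z$ and all $t\in X(Z)$. On level $-1$ the relation always holds, and for pairs it is read componentwise. For finite $X$ it is decidable, since it suffices to test the elements $x(|\arity(x)|)$ with $x\in|X|$. A denotation system $P$ is \emph{monotone} if $P(f)(\sigma)\leq P(f')(\sigma)$ holds for all embeddings $f\leq f'$ between finite structures and all $\sigma$.

\begin{theorem}[$\rca$]\label{thm:fixed-point}
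Let $P$ be a prae-operator of level $n$. If $\vartheta(P)$ is an $n$-ptyx, or if $P$ is monotone, or if $n=0$, then $\vartheta(P)$ is a Bachmann-Howard fixed point of $P$.
\end{theorem}
\begin{proof}
Put $D:=\vartheta(P)$. It suffices to show that all symbols of $D^X$ are increasing, for each finite $X$. To see why, let $k$ code a symbol $(a,\sigma)$ of $P[D]$. By our conventions on codes, each $(d,u,b)\in K(\sigma)$ satisfies $d<k$ and thus $d\in|D_k|$. So $k$ is a symbol of $P[D_k]$, and clause~(i) puts it into $D$. Hence $D(X)$ and $P[D](X)$ coincide as sets, with the same action of embeddings. By Proposition~\ref{prop:linear} the identity maps form a collapse.

For $n=0$ all arities are empty, so there is nothing to show. Now assume that $D$ is an $n$-ptyx and that $c=(d,u,b)$ is not increasing. Both $X\res u$ and $b$ embed into $\arity(d)$. By Lemma~\ref{lem:closure}, the structure $Y:=X\res u+\sum_{i\in\N}b$ is therefore good. If $v_i$ denotes the $i$-th copy of $|b|$, we have $c(v_0)>c(v_1)>\dots$ in $D(Y)$, which is impossible.

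Finally, assume that $P$ is monotone. We show $D(f)(t)\leq D(f')(t)$ for all embeddings $f\leq f'$ between finite structures, by induction on $k=h(t)$. We have $f+\operatorname{id}_Z\leq f'+\operatorname{id}_Z$ for each finite $Z$, so that the induction hypothesis yields $D_k^f\leq D_k^{f'}$. As $P$ is monotone, we get $D(f)(t)\leq_PD(f')(t)$. For $c\in K(t)$ we also have
\begin{equation*}
\widehat{D^f(c)}\leq\widehat{D^{f'}(c)}<D(f')(t),
\end{equation*}
by part~(b) of Proposition~\ref{prop:linear}. Part~(a) completes the induction step. Applied to the two obvious embeddings $X+b\to X+b+b$, the result says that all symbols of $D^X$ are increasing.
\end{proof}

The systems $\kb(S)$ are monotone, because $f\leq f'$ entails $f\circ e\trianglelefteq f'\circ e$. So for the operators in the proof of Theorem~\ref{thm:leftmost}, the mere existence of a fixed point costs nothing. What matters is that the fixed point is good.

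\begin{definition}[$\rca$]
The \emph{computable Bachmann-Howard principle of level $n$} says that $\vartheta(P)$ is an $n$-ptyx for each operator $P$ of level $n$.
\end{definition}

To prove this principle we evaluate $\vartheta(P)$ at a single argument $\Omega$, which is chosen so large that it reflects every failure of well-foundedness.

\begin{theorem}[$\rca$]\label{thm:well-founded}
Strong $\Sigma^1_{n+1}$-dependent choice implies the computable Bachmann-Howard principle of level $n$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:simpson} we have $\Pi^1_{n+1}$-comprehension, and hence induction for $\Pi^1_{n+1}$-formulas. Let $P$ be an operator of level $n$ and put $D:=\vartheta(P)$.

We first show that the arity of each symbol $k$ of $D$ is good, by induction on $k$. Write $k=(a,p(w,u))$. The set $|a|$ is the union of $u$ and the sets $u'$ with $(d,u',b)\in w$. Now $a\res u$ is isomorphic to the second component of $\arity(p)$, which is good. Also, $a\res u'$ embeds into $\arity(d)$, which is good in view of $d<k$. So $a$ is good by Lemma~\ref{lem:closure}. It follows that every shift of $D$ has good arities as well.

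Use Theorem~\ref{thm:simpson} to get a countable coded $\beta_{n+1}$-model $M$ that contains $D$. Let $X_0,X_1,\dots$ list the $(n-1)$-ptykes in $M$, each of them infinitely often. We put
\begin{equation*}
\Omega:=\sum_{i\in\N}X_i\qquad\text{and}\qquad\Omega_k:=\sum_{i<k}X_i.
\end{equation*}
These are $(n-1)$-ptykes. As $M$ is closed under joins and relative computability, arithmetical induction gives $\Omega_k\in M$. Call an element of a linear order \emph{bad} if it is the first term of an infinite descending sequence in that order. By $\Pi^1_{n+1}$-comprehension we form the sets
\begin{align*}
I&:=\{t\in D(\Omega)\,|\,t\text{ is bad in }D(\Omega)\},\\
W&:=\{c\in|D^\Omega|\,|\,\text{no instance $c(v)$ is bad in $D(\Omega+Y)$, for any $(n-1)$-ptyx $Y$}\}.
\end{align*}
By its definition, $D^\Omega\res W$ is an $n$-ptyx. Hence $P(D^\Omega\res W,\Omega)$ is well-founded. It follows that
\begin{equation*}
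J:=\{t\in I\,|\,K(t)\subseteq W\}
\end{equation*}
is well-ordered by $<_P$.

The choice of $\Omega$ ensures the following reflection property:
\begin{equation}\label{eq:reflection}
\parbox{.85\textwidth}{If a symbol $c=(d,u,b)$ of $D^\Omega$ lies outside of $W$ and we have $u\subseteq|\Omega_k|$, then there are $m\geq k$ and $v\subseteq|X_m|$ with $d(u\cup v)\in I$.}
\end{equation}
Indeed, some instance of $c$ is bad in $D(\Omega+Y)$ for a good $Y$. We can write $\Omega+Y$ as $\Omega_k+Y'$, where $Y'=\sum_{i\geq k}X_i+Y$ is good. Viewing $c$ as a symbol of $D^{\Omega_k}$, we thus know that there are an $(n-1)$-ptyx $Y'$ and a descending sequence in $D(\Omega_k+Y')$ that begins with an instance of $c$. This is a $\Sigma^1_{n+1}$-statement with parameters in $M$. So $M$ contains witnesses for it, and by absoluteness they are true witnesses. We may therefore assume that $Y'$ is $X_m$ for some $m\geq k$. The inclusion of $\Omega_k+X_m$ into $\Omega$ yields (\ref{eq:reflection}).

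Let us deduce that each $t\in I$ has an element of $J$ below it. There are elements $s\in I$ with $s<t$, and we pick one for which $h(s)$ is minimal. Assume that some coefficient $c=(d,u,b)\in K(s)$ lies outside of $W$. Choose $k$ with $\supp(s)\subseteq|\Omega_k|$, which entails $u\subseteq|\Omega_k|$. Take $r=d(u\cup v)\in I$ as in (\ref{eq:reflection}). Proposition~\ref{prop:linear}(b), applied over $\Omega_k$, gives $c\prec s$. By (\ref{eq:instance}) we get $r<s$ in $D(\Omega_k+X_m)$ and hence in $D(\Omega)$. In view of $h(r)=d<h(s)$ this contradicts the choice of $s$. So we have $s\in J$.

Now suppose that $I$ is non-empty. Then $J$ is non-empty, and we can consider its $<_P$-least element $t$. As we have just seen, there is an $s\in J$ with $s<t$. By the choice of $t$ we have $t<_Ps$. Consider any $c\in K(t)$, say with arity $b$. If we had $s\leq\widehat c$, then $\widehat c$ would be bad in $D(\Omega+b)$. This is impossible, as $b$ is good and $c$ lies in $W$. We have thus shown $K(t)\prec s$. Proposition~\ref{prop:linear}(a) yields $t<s$, which is a contradiction.

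Hence $I$ is empty. By (\ref{eq:reflection}) all symbols of $D^\Omega$ lie in $W$, so that $D^\Omega$ is an $n$-ptyx. Since $d\mapsto(d,\emptyset,\arity(d))$ embeds $D$ into $D^\Omega$, the same holds for $D$.
\end{proof}

We can now state and prove the promised extension of Theorem~\ref{thm:freund}.

\begin{theorem}\label{thm:main}
For each $n\geq0$, the theory $\rca$ proves the equivalence of:
\begin{enumerate}[label=(\roman*)]
\item Strong $\Sigma^1_{n+1}$-dependent choice.
\item The abstract Bachmann-Howard principle of level $n$.
\item The computable Bachmann-Howard principle of level $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:well-founded} leads from (i) to (iii). If (iii) holds and $P$ is an operator, then the $n$-ptyx $\vartheta(P)$ is a Bachmann-Howard fixed point of $P$, by Theorem~\ref{thm:fixed-point}. So (iii) implies (ii). Corollary~\ref{cor:dc} leads from (ii) back to (i).
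\end{proof}

Together with Theorem~\ref{thm:simpson} we obtain the following:

\begin{corollary}
Over $\rca$, both the abstract and the computable Bachmann-Howard principle for operators on dilators (level $1$) are equivalent to $\Pi^1_2$-comprehension.
\end{corollary}

By \cite[Lemma~VII.6.6]{simpson}, strong $\Sigma^1_k$-dependent choice lies between the ordinary schemes of $\Sigma^1_k$- and $\Sigma^1_{k+1}$-dependent choice. Thus we also get:

\begin{corollary}
Over $\rca$, the Bachmann-Howard principles of all levels axiomatize full second-order arithmetic with the scheme of dependent choice.
\end{corollary}

Theorem~\ref{thm:main} shows that one pair of comparison clauses, read with bound variables, accounts for every level of the analytical hierarchy. It does not provide an ordinal analysis of the theories involved, since our principles quantify over all operators. On level $0$, a single dilator built from $\varepsilon$-numbers leads to the Bachmann-Howard ordinal. We leave open whether something similar happens on level~$1$: is there a simple operator $P$ on dilators such that $\vartheta(P)(\emptyset)$ represents the proof-theoretic ordinal of parameter-free $\Pi^1_2$-comprehension, as studied by Rathjen~\cite{rathjen-pi12}?

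\end{document}
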